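\documentclass{amsart}

\usepackage{amsthm,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}

\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cX{\mathcal{X}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\frag{\mathrm{frag}}
\def\eps{\varepsilon}
\def\ni{\noindent}
\def\ms{\medskip}

\title{On symmetries and connectivity in unlabelled graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McDiarmid [arXiv:2001.05256] has conjectured that a uniformly random unlabelled graph $G_n$ with $n$ vertices, taken from a decomposable bridge-addable class, satisfies
$$
\liminf_{n}\ \PP(G_n\ \mathrm{is\ connected})\geq\tau,
$$
where $\tau=0.5228\ldots$ is the limit for forests. Two further conjectures of his state that the number of vertices outside a largest component of $G_n$ has bounded expectation. We disprove these two conjectures. We prove the bound $\tau$ for every such class of at most exponential size, outside a set of values of $n$ of density zero (and for all $n$ if the class is smooth). We also show that the exceptional set cannot be removed without proving an exponential bound on the number of vertex-transitive graphs. The main tool is a grafting operation on graphs that carry an automorphism.
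\end{abstract}

\maketitle

\section{Introduction}
For $\cA$ a non-empty class of finite simple graphs, closed under isomorphism, we denote by $a_n$ (resp. $c_n$) the number of unlabelled graphs (resp. connected unlabelled graphs) of $\cA$ with $n$ vertices, with $a_0=1$. We write $G_n$ for a uniformly random one among these $a_n$ graphs, and $\frag(G_n)$ for the number of its vertices outside a largest component.

The class is \emph{bridge-addable} if it is closed under adding an edge between two distinct components. It is \emph{decomposable} if a graph is in $\cA$ exactly when all its components are, and \emph{addable} if it has both properties. For an addable class the \emph{sizes}, i.e., the integers $n\geq 1$ with $a_n>0$, are closed under addition. They therefore include all large multiples of their greatest common divisor $g$, and limits in $n$ are always taken along sizes. The class is \emph{small} if $\gamma:=\limsup a_n^{1/n}$ is finite. For instance planar graphs form a small addable class, and so does any proper addable minor-closed class~\cite{AFS}.

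For labelled graphs, McDiarmid, Steger and Welsh~\cite{MSW} have shown that a random graph from a bridge-addable class is connected with probability at least $e^{-1}$. Chapuy and Perarnau~\cite{CP} have obtained the optimal asymptotic constant $e^{-1/2}$, which is that of forests.

For unlabelled graphs the limit is known in special cases, such as subcritical classes~\cite{DFKKR}, but the only general lower bound we know of in the literature is $1/(2n)$, due to McDiarmid~\cite{McD}. Let $T(x)$ be the generating function of unlabelled rooted trees and $\rho=0.33832\ldots$ its radius of convergence, so that $T(\rho)=1$ (see~\cite{Otter}), and set $T_p=T(\rho^p)$. By~\cite{PS}, a random unlabelled forest is connected with limiting probability $\tau=0.5228\ldots$, where
\begin{equation}\label{eq:tau}
\log\frac1\tau=\sum_{p\geq 1}\frac1p\Big(T_p-\frac12T_p^2+\frac12T_{2p}\Big).
\end{equation}
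McDiarmid~\cite[Conjecture~2]{McD} conjectures that every addable class satisfies\footnote{In~\cite{McD} the constant $\tau$ is defined as the limit for forests. The decimal value printed there differs from the one in~\cite{PS}; we follow the definition.}
\begin{equation}\label{eq:conj}
\liminf_n\ \PP(G_n\ \mathrm{is\ connected})\geq\tau.
\end{equation}
He also conjectures that $\EE[\frag(G_n)]$ is bounded for each addable class (Conjecture~3), and that its limit superior is bounded by an absolute constant (Conjecture~4).

To state our results, say that a size $n$ of a small class is \emph{$B$-regular}, for $B\geq 1$, if
$$
c_{n+s}\leq B\,\gamma^{3s/2}\,c_n\quad\mathrm{for\ all}\ s\geq 0.
$$

\begin{theo}\label{theo:main}
For $\cA$ a small addable class:
\begin{itemize}
\item
For every $B$, the bound~\eqref{eq:conj} holds along the $B$-regular sizes, and $\frag(G_n)$ is tight along these sizes.
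\item
The upper density of the sizes that are not $B$-regular tends to $0$ as $B\to\infty$.
\end{itemize}
Hence, for every $\eps>0$, the sizes $n$ such that $\PP(G_n\ \mathrm{is\ connected})<\tau-\eps$ have density zero.
\end{theo}

\begin{theo}\label{theo:counter}
Among the small addable classes that contain all forests:
\begin{itemize}
\item
There is one such that $\EE[\frag(G_n)]\geq n/(3\log_2^4n)$ for infinitely many $n$. In particular Conjectures~3 and~4 of~\cite{McD} are false.
\item
If the number of unlabelled vertex-transitive graphs with $k$ vertices is not $2^{O(k)}$, there is one such that $\liminf_n\PP(G_n\ \mathrm{is\ connected})\leq 1/2$.
\end{itemize}
\end{theo}

Note that if a small addable class is \emph{smooth} (i.e., $c_{n+g}/c_n$ converges), then all large sizes are $1$-regular, so that~\eqref{eq:conj} holds as conjectured. Bell~\cite{Bell} has shown that $\limsup c_n/a_n=1$ for a decomposable class with $\gamma=\infty$. Thus, for \emph{every} addable class, if the probability of being connected has a limit then this limit is at least $\tau$.

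We do not prove~\eqref{eq:conj} in full generality. By Theorem~\ref{theo:counter}, a full proof, even for small classes, would give an exponential bound on the number of vertex-transitive graphs. To our knowledge such a bound is open; it would follow from the conjecture that almost all vertex-transitive graphs are Cayley graphs (see~\cite{MP}).

The proof of Theorem~\ref{theo:main} rests on an idea of Fusy~\cite{Fusy}. He observed that R\'emy's grafting procedure~\cite{Remy} remains reversible on trees equipped with an automorphism, provided that one grafts a whole cycle at a time, and that Burnside's lemma then gives access to unlabelled objects. Here the objects that we graft are the components of a graph. Two other ideas are borrowed. Attaching pendant subgraphs in order to contradict a growth estimate comes from~\cite{MSW}. Sections~\ref{sec:small} and~\ref{sec:forests} follow the scheme of~\cite{CP} (pendant statistics, supermultiplicative weights, dissymmetry), with an extremal problem that is specific to the unlabelled setting.

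\section{Proof of Theorem~\ref{theo:main}}
A \emph{symmetry} is a pair $(H,\sigma)$ with $H$ a graph and $\sigma$ an automorphism of $H$. We denote by $f(\sigma)$ the number of fixed vertices of $\sigma$. Give each symmetry on $\{1,\ldots,n\}$ the \emph{mass} $1/n!$. Then each unlabelled graph, rooted or not, has total mass $1$, spread evenly over its automorphisms, and the masses of disjoint parts multiply.

The \emph{sides} of a bridge in a connected graph are the two components left by its deletion, and a bridge is \emph{fixed} if both its ends are. The basic grafting operation is as follows.
\begin{itemize}
\item[($\star$)]
Take two connected symmetries, each with a marked fixed vertex, and join the marked vertices by an edge. This is a mass-preserving bijection onto the connected symmetries with a marked fixed oriented bridge.
\end{itemize}
The fixed bridges form a forest on the fixed vertices, so there are at most $f(\sigma)$ of them.

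We denote by $o(H)$ the number of vertex-orbits of $H$, and we call a vertex \emph{rigid} if it is fixed by all automorphisms of its component. The \emph{bridge-tree} of a connected graph has the $2$-edge-connected components (possibly single vertices) as nodes, and the bridges as edges.

\subsection{Grafting a cycle of components}
We first need a rough a priori bound. It is of the kind asked for in Conjecture~1 of~\cite{McD}, and we do not try to optimize the constant.

\begin{lem}\label{lem:rough}
A bridge-addable class satisfies $a_n\leq e^{10}c_n$.
\end{lem}

\begin{proof}
Call a node of a tree \emph{peripheral} if it ends a longest path, and \emph{central} if it is a middle node of a longest path. A \emph{cut} of a tree $\Theta$ consists of a node $v$ and a set of $d\geq 1$ components $S_1,\ldots,S_d$ of $\Theta-v$. Denoting by $\Theta'$ the rest of the tree and by $D$ its diameter, we require that:
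\begin{itemize}
\item $v$ is peripheral in $\Theta'$,
\item the $S_i$ have a common diameter $\Delta\leq D$, and each of them is attached to $v$ by one of its central nodes.
\end{itemize}
The \emph{weight} of the cut is $1/d$. We claim that the cuts of $\Theta$ have total weight at most $10$.

Fix a longest path of $\Theta$. For any cut, with $h=\lceil\Delta/2\rceil$, this path has length at least $D+h+1$. Hence it passes through $v$ and has an end $q$ in some $S_i$, at distance $h+1$ from $v$. It is enough to bound by $5$ the weight of the cuts for which a given end $q$ plays this role. Let $r$ be the other end. Two cases can arise.
\begin{itemize}
\item
If $r$ is in some $S_j$, then $v$ is the middle of the path; let $m$ be its degree. Since $v$ has degree at most $1$ in $\Theta'$, the cut uses all components of $\Theta-v$ (weight $1/m$), or all but one (at most $m-2$ choices, each of weight $1/(m-1)$). The total is at most $2$.
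\item
If $r$ is in $\Theta'$, we root $\Theta$ at $r$ and let $\ell$ be its height. Then $v$ has depth $D$, and the $S_i$ consist of all nodes of depth larger than $D$, so $D$ determines the cut. If $d\geq2$, then $v$ is the last common ancestor of the nodes of depth $\ell$, which leaves at most one cut. If $d=1$, then level $D+1$ has one node, and (as $S_1$ hangs from a central node) each level strictly between $D+1$ and $\ell$ has at least two. So $D+1$ is either $\ell$ or the last level before $\ell$ having one node, which leaves at most two cuts.
\end{itemize}
This proves the claim.

Now let $G$ be an unlabelled graph of the class, and $H$ a component whose bridge-tree has largest diameter. Draw a uniformly random automorphism of $G-H$, and list in random order the cycles that it induces on the components. We get a sequence $(d_1,U_1),\ldots,(d_j,U_j)$, where $(d,U)$ stands for a cycle of $d$ copies of $U$. Each possible sequence has probability $1/(j!\,d_1\cdots d_j)$.

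Starting from $H$, we graft these cycles one after the other. At step $i$ we pick a vertex in a peripheral node of the current bridge-tree, and we join it to a vertex in a central node of each of the $d_i$ copies of $U_i$. Diameters never decrease, so each step is the reverse of a cut. We end with a connected graph of the class together with $j$ successive cuts, from which $G$ and the sequence can be recovered. Therefore $a_n\leq c_n\sum_{j\geq 0}10^j/j!$.
\end{proof}

From now on $\cA$ is small and addable. Counting the graphs with two components gives $\sum_{0<k<n}c_kc_{n-k}\leq 2a_n$. Hence, with $\kappa=3e^{20}$, Lemma~\ref{lem:rough} yields
\begin{equation}\label{eq:conv}
\sum_{k=1}^{n}c_k\,a_{n-k}\leq\kappa\,c_n.
\end{equation}
In particular $c_n/\kappa$ is supermultiplicative, so that $c_n^{1/n}\to\gamma$ and $c_n\leq\kappa\gamma^n$ by Fekete's lemma.

Note that if copies of a connected graph $U$ are joined by bridges into a connected graph, then the added bridges can be recognized: they are the ones whose sides have a number of vertices divisible by $|U|$. Since the copies can be arranged along any unlabelled tree, we have $\gamma>1$. It then follows from~\eqref{eq:conv} that, for every constant $C$,
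\begin{equation}\label{eq:poly}
\sum_{K<k\leq n,\ c_k>0}k^C\,a_{n-k}\leq\kappa\,c_n\sum_{k>K,\ c_k>0}\frac{k^C}{c_k},
\end{equation}
where the last sum tends to $0$ as $K\to\infty$.

\subsection{Case where a large component has few rigid vertices}
This is the only case where regularity is used. Let $\nu(H)$ be the number of orbits of the automorphism group of $H$ on $4$-tuples of vertices, so that $o(H)^4\leq\nu(H)\leq|H|^4$.

We rely on a theorem of Cherlin and Hrushovski~\cite[Chapter~1, Theorem~6]{CH}, which depends on the classification of finite simple groups. For each $M$, the finite graphs with $\nu\leq M$ fall into finitely many families, and within a family a graph is determined up to isomorphism by a bounded number of dimension invariants. All we need is the consequence that there are at most $m^{C(M)}$ such unlabelled graphs with $m\geq2$ vertices.

\begin{lem}\label{lem:rigid}
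For all $B,L,\eps$ there is $K$ such that, if $n$ is $B$-regular, at most $\eps c_n$ graphs of size $n$ in $\cA$ have a component with more than $K$ vertices and fewer than $L$ rigid vertices.
\end{lem}

\begin{proof}
Let $b_{m,i}$ be the number of connected graphs $H$ of $\cA$ with $m$ vertices, fewer than $L$ rigid vertices, and $2^i\leq\nu(H)<2^{i+1}$. Let $s=s_i$ be the least multiple of $g$ such that $\gamma^s\geq 2^{0.3i}$. For $i$ large enough, any such $H$ satisfies
$$
m>2s,\qquad c_s\geq 2^{0.29i}\geq 2(o(H)+3).
$$

Call \emph{$s$-side} a side of a bridge that has exactly $s$ vertices. The $s$-sides of $H$ are disjoint, and they have at most $o(H)$ isomorphism types. Call an $s$-side \emph{unique} if no other one is isomorphic to it. A unique $s$-side contains a rigid vertex, namely its end of the bridge, so $H$ has fewer than $L$ of them.

Choose an orbit of $4$-tuples $(v_1,\ldots,v_4)$ of $H$. Choose also four distinct connected graphs $U_1,\ldots,U_4$ of size $s$ in $\cA$, none of them isomorphic to an $s$-side of $H$. There are at least $2^i(c_s/2)^4$ choices. Attach each $U_j$ to $v_j$ by a bridge.

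The $s$-sides of the resulting graph $H'$ are the $U_j$, together with the $s$-sides of $H$ that contain no $v_j$. At most four $s$-sides of $H$ have been lost. Hence $H'$ has at most $L+8$ unique $s$-sides, and the $U_j$ are among them. So each $H'$ is obtained at most $(L+8)^4$ times, which gives $b_{m,i}=O(2^{-2.16i})\,c_{m+4s}$.

By~\eqref{eq:conv} and regularity,
$$
\sum_m b_{m,i}\,a_{n-m}=O(2^{-2.16i})\,c_{n+4s}=O(2^{-2.16i}\gamma^{6s})\,c_n=O(2^{-0.36i})\,c_n,
$$
with constants that do not depend on $n$ or $i$. Thus there is $M$ such that the components with $\nu>M$ account for at most $\eps c_n/2$ of the graphs to be counted. By~\eqref{eq:poly} and the theorem of Cherlin and Hrushovski, the same holds for the components with $\nu\leq M$ and more than $K$ vertices, once $K$ is large.
\end{proof}

\subsection{Case where the fragment is large}
The next lemma gives the tightness statement in Theorem~\ref{theo:main}.

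\begin{lem}\label{lem:tight}
For all $B,\eps$ there is $K'$ such that, if $n$ is $B$-regular, at most $\eps c_n$ graphs $G$ of size $n$ in $\cA$ have $\frag(G)>K'$.
\end{lem}

\begin{proof}
Consider the ordered pairs of connected graphs of $\cA$ that have $m$ vertices in total and at least $L$ rigid vertices each. Equip both graphs with random automorphisms, having say $f_1$ and $f_2$ fixed vertices, and join two random fixed vertices.

By~($\star$), the number of these pairs is at most the mass of the connected symmetries $(H,\sigma)$ of size $m$ in $\cA$, where each one is weighted by the sum of $1/(f_1f_2)$ over its fixed oriented bridges with $f_1,f_2\geq L$. There are at most $2f(\sigma)$ such oriented bridges, and $f_1f_2\geq Lf(\sigma)/2$. So there are at most $4c_m/L$ pairs. By~\eqref{eq:conv}, at most $4\kappa c_n/L$ graphs of size $n$ have two components with at least $L$ rigid vertices.

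Take $L\geq 12\kappa/\eps$, and take $K$ from Lemma~\ref{lem:rigid} applied with $\eps/3$. Then at most $2\eps c_n/3$ graphs have two components with more than $K$ vertices.

Finally, the number of graphs of size $k$ whose components all have at most $K$ vertices is polynomial in $k$. So by~\eqref{eq:poly}, for $K'$ large, at most $\eps c_n/3$ graphs have more than $K'$ vertices in such components.
\end{proof}

\subsection{Case where the fragment is small}\label{sec:small}
Let $(H,\sigma)$ be a connected symmetry with $f(\sigma)\geq 1$, and $R$ a rooted connected graph. A \emph{pendant copy} of $R$ is a side of a fixed bridge that has fewer than $|H|/2$ vertices and is isomorphic to $R$ when rooted at its end of the bridge. Let $N_R(H,\sigma)$ be the number of pendant copies of $R$. By convention, a pendant copy of the empty graph is a fixed vertex, so that $N_\emptyset=f(\sigma)$. The vector $\alpha(H,\sigma)=(N_R/N_\emptyset)_R$ lies in the set
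$$
\Omega=\Big\{\alpha:\ \alpha_\emptyset=1,\ \ \alpha_R\geq 0,\ \ \sum_{R\neq\emptyset}\alpha_R\leq 1\Big\},
$$
which is compact for the product topology.

A \emph{graft} of a connected graph $U$ is a pair $(R,R')$ of one of two kinds:
\begin{itemize}
\item $R'$ is obtained from the rooted graph $R$ by attaching $U$ somewhere with a bridge,
\item $R=\emptyset$ and $R'$ is a rooting of $U$.
\end{itemize}
To \emph{apply} the graft to $(H,\sigma)$, we choose a pendant copy of $R$ uniformly at random and replace it by $R'$ (if $R=\emptyset$, we hang $R'$ from the chosen vertex). We let $\sigma$ act on $R'$ as a uniformly random automorphism of this rooted graph, and leave $\sigma$ unchanged elsewhere. If $H$ and $U$ are in $\cA$, then so is the result.

By~($\star$), once $H$ is large compared to $R'$, this replacement sends the mass on symmetries with a marked copy of $R$ to the mass on symmetries with a marked copy of $R'$. Hence, if we apply the graft to a measure having density $w$ with respect to the mass, the new density at $(H',\sigma')$ is at most
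\begin{equation}\label{eq:density}
N_{R'}(H',\sigma')\cdot\max\frac{w(H,\sigma)}{N_R(H,\sigma)},
\end{equation}
where the maximum is over the symmetries $(H,\sigma)$ that can lead to $(H',\sigma')$.

For $\alpha\in\Omega$, let $z(U)$ be the infimum of $\alpha_{R'}/\alpha_R$ over the grafts of $U$ such that $\alpha_R>0$. The following inequality is proved in Section~\ref{sec:forests}.

\begin{lem}\label{lem:opt}
For every $\alpha\in\Omega$ we have $\sum_F\prod_{U}z(U)\leq1/\tau$, where $F$ runs over all unlabelled graphs (including the empty one) and $U$ runs over the components of $F$.
\end{lem}

Fix $B$ and $\eps$, and take $K'$ from Lemma~\ref{lem:tight}. A \emph{plan} is a choice of one graft $(R_U,R'_U)$ for each connected graph $U$ with at most $K'$ vertices. Its \emph{cost} at $\alpha$ is
$$
Z(\alpha)=\sum_{|F|\leq K'}\ \prod_U\frac{\alpha_{R'_U}}{\alpha_{R_U}}.
$$
By Lemma~\ref{lem:opt}, each $\alpha\in\Omega$ has a plan whose denominators are positive and whose cost is less than $1/\tau+\eps$. These are open conditions on finitely many coordinates. By compactness there are finitely many plans, with costs $Z_i$, and a continuous partition of unity $(\phi_i)$ on $\Omega$ that depends on finitely many coordinates, such that plan $i$ meets these conditions on the closed support of $\phi_i$.

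Consider a graph of size $n$ in $\cA$ made of a graph $F$ with $|F|\leq K'$ and of a component $H$ with at least $L$ rigid vertices. We turn it into a connected symmetry of size $n$ as follows.
\begin{enumerate}
\item Draw a uniformly random automorphism $\sigma$ of $H$.
\item Choose plan $i$ with probability $\phi_i(\alpha(H,\sigma))$.
\item For each component $U$ of $F$, in a fixed order, apply the graft $(R_U,R'_U)$ of this plan.
\end{enumerate}
We have $f(\sigma)\geq L$. Each graft changes $f$, and each of the finitely many relevant $N_R$, by a bounded amount. So the relevant coordinates of $\alpha$ move by $O(1/L)$ during the procedure. For $L$ large they stay in a region where the denominators of the chosen plan are bounded away from $0$. In particular step~(3) is always possible.

For given $F$ and $i$, the initial density is at most $\phi_i(\alpha(H,\sigma))$. By~\eqref{eq:density} and uniform continuity, the final density at a symmetry with vector $\alpha'$ is at most
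$$
\phi_i(\alpha')\prod_U\frac{\alpha'_{R'_U}}{\alpha'_{R_U}}+o(1),
$$
where $o(1)$ refers to $L\to\infty$ and is uniform in $n$ and in the symmetry. Summing over $F$ and $i$, the total density is at most
$$
\sum_i\phi_i(\alpha')Z_i(\alpha')+o(1)\leq 1/\tau+2\eps
$$
for $L$ large. The connected symmetries of size $n$ in $\cA$ have mass $c_n$, so there are at most $(1/\tau+2\eps)c_n$ graphs of the kind considered.

By Lemma~\ref{lem:tight}, and by Lemma~\ref{lem:rigid} applied with this value of $L$, there are at most $2\eps c_n$ other graphs when $n$ is large and $B$-regular. Thus $a_n\leq(1/\tau+4\eps)c_n$, which gives the first item of Theorem~\ref{theo:main}.

\subsection{Comparison with forests}\label{sec:forests}
We now prove Lemma~\ref{lem:opt}. For $U$ connected, let $\omega(U)$ be the maximum of $z(U_1)\cdots z(U_k)$ over all ways to split $U$ into components $U_1,\ldots,U_k$ by deleting a (possibly empty) set of bridges. Then $\omega\geq z$, and $\omega(U)\geq\omega(U_1)\omega(U_2)$ whenever $U_1,U_2$ are the two sides of a bridge of $U$.

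We extend $\omega$ to rooted graphs by ignoring the root. Every graft of $U$ satisfies $\alpha_{R'}\geq z(U)\alpha_R$. Building $R$ piece by piece from its root therefore gives $\alpha_R\geq\omega(R)$. Hence the sums
$$
Y_p=\sum_{R\neq\emptyset}\omega(R)^p\qquad(p\geq 1)
$$
satisfy $Y_p\leq Y_1\leq 1=T_1$.

\ms

\ni {\bf Reduction to rooted graphs.}
By Otter's dissymmetry argument~\cite{Otter}, applied to the bridge-tree of $U$, the number of node-orbits exceeds by $1$ the number of orbits of bridges that no automorphism reverses. There are at most $o(U)$ node-orbits. Moreover, a graph with a marked non-reversible bridge is an unordered pair of distinct rooted graphs. Multiplying by $\omega(U)^p$ and summing over $U$, we get
$$
\sum_U\omega(U)^p\leq Y_p-\frac12(Y_p^2-Y_{2p}).
$$
The sum in Lemma~\ref{lem:opt} is at most $\exp\big(\sum_p\frac1p\sum_U\omega(U)^p\big)$, and $y-y^2/2$ is increasing on $[0,1]$. So, in view of~\eqref{eq:tau}, it is enough to show that
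\begin{equation}\label{eq:goal}
Y_p\leq T_p\quad\mathrm{for\ all}\ p\geq 2.
\end{equation}

\ms

\ni {\bf Bounds on single weights.}
Let $t=\omega(K_1)$. We have $T(t)\leq Y_1\leq 1$, so $t=\lambda\rho$ with $\lambda\in[0,1]$. We claim that
\begin{equation}\label{eq:single}
\omega(U)\leq\frac1{2e\cdot o(U)}\leq\frac{0.184}{o(U)}\quad\mathrm{for}\ U\neq K_1.
\end{equation}
Indeed, let $y\leq Y_1$ be the sum of $\omega(U)^k$ over all $k\geq1$ and all rooted graphs made of $k$ copies of $U$ joined by bridges. We obtain distinct graphs of this kind by choosing a rooting of $U$, hanging a multiset of such graphs from the root, and hanging a second multiset from a prescribed non-root vertex. Hence $y\geq o(U)\,\omega(U)\,e^{2y}$, and~\eqref{eq:single} follows.

\ms

\ni {\bf Decomposition at the root.}
If the root of $R$ is on no cycle, let $b(R)=t\prod_j\omega(R_j)$, where the $R_j$ are the rooted graphs hanging from the root. Otherwise let $b(R)=0$. Then $b(R)\leq\omega(R)$, with equality for $K_1$. With $E_p=\sum_R(\omega(R)^p-b(R)^p)$, we have
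\begin{equation}\label{eq:rec}
Y_p=t^p\exp\Big(\sum_{i\geq1}\frac{Y_{pi}}{i}\Big)+E_p,\qquad\mathrm{whereas}\qquad T_p=\rho^p\exp\Big(\sum_{i\geq1}\frac{T_{pi}}{i}\Big).
\end{equation}

Call $R$ \emph{transitive} if its underlying graph is vertex-transitive and is not $K_1$. Such a graph is either $K_2$ or bridgeless. Let $E^*$ be the contribution of the transitive graphs to $E_1$, and set $\eta=\sum_{i\geq2}Y_i/i$.

Hanging a multiset of rooted graphs from the root of a transitive graph is an injective operation. It multiplies $\omega-b$ by at least the product of the weights in the multiset. Hence
$$
E^*e^{Y_1+\eta}\leq E_1=Y_1-te^{Y_1+\eta}.
$$
It follows that $t+E^*\leq Y_1e^{-Y_1-\eta}\leq e^{-1-\eta}$. In particular $y\mapsto y-te^{y+\eta}$ is increasing on $[0,1]$, and we obtain
\begin{equation}\label{eq:E1}
E_1\leq 1-te^{1+\eta},\qquad E^*\leq e^{-1-\eta}-t.
\end{equation}

Next let $R\neq K_1$. If $R$ is not transitive, then~\eqref{eq:single} gives $\omega(R)\leq0.092$ and $b(R)\leq t\cdot\max(0.184,t^2)\leq0.0623\lambda$. If $R$ is transitive, then $\omega(R)\leq0.184$ and $b(R)\leq t^2\leq0.1145\lambda^2$. Since $E_2=\sum_R(\omega-b)(\omega+b)$, we get
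\begin{equation}\label{eq:E2}
E_2\leq(0.092+0.0623\lambda)\,E_1+(0.092-0.0623\lambda+0.1145\lambda^2)\,E^*.
\end{equation}
We deduce from this, in two cases, that
\begin{equation}\label{eq:key}
E_2\leq 0.1314\,(1-\lambda^2).
\end{equation}

\ms

\ni {\bf Case $\lambda\leq1/2$.}
Since $\eta\geq0$, \eqref{eq:E1} gives $E_1\leq1-0.91\lambda$ and $E^*\leq0.368-0.338\lambda$. The coefficient of $E^*$ in~\eqref{eq:E2} is at most $0.092$. Hence
$$
E_2\leq0.126-0.05\lambda-0.056\lambda^2\leq0.126-0.156\lambda^2,
$$
which implies~\eqref{eq:key}.

\ms

\ni {\bf Case $\lambda\geq1/2$.}
We have $\eta\geq\sum_{i\geq2}T(t^i)/i$. The right-hand side is a convex function of $\log t$. At $t=\rho$ its value is $-1-\log\rho$, and its slope is $\sum_{i\geq2}\rho^iT'(\rho^i)\approx0.216<0.22$. Hence $e^{1+\eta}\geq\lambda^{0.22}/\rho$. By~\eqref{eq:E1} and convexity,
$$
E_1\leq1-\lambda^{1.22}\leq1.22(1-\lambda),\qquad E^*\leq\rho(\lambda^{-0.22}-\lambda)\leq0.45(1-\lambda).
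$$
Then~\eqref{eq:E2} gives $E_2\leq(1-\lambda)(0.154+0.048\lambda+0.052\lambda^2)$. The last factor is convex, and it is below $0.1314(1+\lambda)$ at $\lambda=1/2$ and at $\lambda=1$. This implies~\eqref{eq:key}.

\ms

\ni {\bf Conclusion.}
Since $T_2=0.13148\ldots$, we have $E_2\leq(1-\lambda^2)T_2$. For $p\geq3$, the inequality $\omega^p-b^p\leq\frac p2\,\omega^{p-2}(\omega^2-b^2)$ gives
$$
E_p\leq\frac p2\,0.184^{p-2}\cdot0.1314\,(1-\lambda^2)\leq(1-\lambda^p)\rho^p\leq(1-\lambda^p)T_p.
$$
(For the middle step, check $p=3$ and use $\frac43\cdot0.184<\rho$.)

Let $\delta=\sum_{p\geq2}\max(0,Y_p-T_p)$. By~\eqref{eq:rec} and these bounds on $E_p$, we have $Y_p-T_p\leq T_p(e^\delta-1)$ for all $p\geq2$. All weights are at most $\rho$, so both $\delta$ and $\sum_{p\geq2}T_p$ are at most $\sum_{p\geq2}\rho^{p-1}<0.52$. Hence $\delta\leq0.52(e^\delta-1)\leq0.73\,\delta$, so that $\delta=0$. This is~\eqref{eq:goal}, and Lemma~\ref{lem:opt} is proved.

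\subsection{Density of the regular sizes}
Let $\psi(n)=\log(c_n/\gamma^n)$, which is at most $\log\kappa$, and let $\theta=\frac12\log\gamma$. Fix $\eps>0$. By~\eqref{eq:conv}, and since $c_k^{1/k}\to\gamma$, there is $k_0$ such that $\psi(n+k)\geq\psi(n)-\eps k$ for every size $n$ and every multiple $k\geq k_0$ of $g$.

Take $B\geq e^{\theta k_0}$. For a size $n$ that is not $B$-regular there is $s$ such that $\psi(n+s)-\psi(n)>\theta(s+k_0)$. Let $n_1$ be the first such size, with associated value $s_1$. Then let $n_{i+1}$ be the first such size that is at least $n_i+s_i+k_0$, with associated value $s_{i+1}$. The intervals $[n_i,n_i+s_i+k_0)$ cover all sizes that are not $B$-regular, and for $n_j\leq N$ we have
$$
\log\kappa\geq\psi(n_j+s_j)\geq\psi(n_1)+\theta\sum_{i\leq j}(s_i+k_0)-\eps N.
$$
So at most $\eps N/\theta+O(1)$ sizes up to $N$ are not $B$-regular. This completes the proof of Theorem~\ref{theo:main}.

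\section{Proof of Theorem~\ref{theo:counter}}
McDiarmid~\cite{McD} notes that two disjoint cycles of the same length can be joined in only one way, which makes the fragment large at one particular size. To repeat this effect at infinitely many sizes within one class, we need so many highly symmetric graphs that they outnumber everything built from the earlier ones.

Let $\cX$ be a family of connected unlabelled graphs, in which each member with $k$ vertices has at most $q(k)$ vertex-orbits. Assume that $\cX$ is \emph{abundant}: for every $\Lambda$ there are arbitrarily large $k$ such that $\cX$ has at least $\Lambda^k$ members with $k$ vertices.

For $b\geq2$ and $X\in\cX$ with at least two vertices, let $X[b]$ be obtained by replacing each vertex by a clique of size $b$, and each edge by a complete bipartite graph. Then $X[b]$ is connected and bridgeless, and has at most $o(X)$ vertex-orbits. It also determines $X$, through its classes of vertices with equal closed neighbourhoods.

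\ms

\ni {\bf The class.}
Let $b_i=2^i$, $x_0=1/9$ and $x_i=64^{-1/b_i}x_{i-1}$, so that $x_i$ decreases to $x_0/64$. For $i\geq1$ we choose an integer $k_i$, set $m_i=b_ik_i$, and choose a set $\cB_i$ of
$$
\beta_i=\big\lceil 8^{k_i}x_{i-1}^{-m_i}\big\rceil
$$
graphs $X[b_i]$, with $X\in\cX$ of size $k_i$. By abundance this is possible with $k_i$ so large that $m_i>2m_{i-1}$ (where $m_0=1$) and $3m_i4^{-k_i}\leq2^{-i}/6$.

Let $\cA$ be the class of graphs whose $2$-edge-connected components are single vertices or belong to some $\cB_j$. Let $\cA^{(i)}$ be the subclass where only $j\leq i$ is allowed. Then $\cA$ is addable and contains all forests.

We claim that, with weight $x_i$ per vertex, the rooted connected graphs of $\cA^{(i)}$ have total weight at most $1/3$. We argue by induction on the height of the bridge-tree. If a set of rooted graphs has weight at most $1/3$, then its multisets have weight at most $3/2$, and the multisets of non-empty multisets have weight at most $2$. The vertices of a clique of $X[b]$ are interchangeable, so what hangs from a clique is described by a multiset of the latter kind. At the next height the total weight is therefore at most
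$$
\frac32x_i+\sum_{j\leq i}\frac32\,m_j\,\beta_j\,x_i^{m_j}\,2^{k_j}\leq\frac16+\sum_{j\leq i}3m_j4^{-k_j}\leq\frac13.
$$
This proves the claim. It follows that all graphs of $\cA^{(i)}$ together have weight at most $3/2$. In particular $a_n\leq\frac32(64/x_0)^n$, so $\cA$ is small.

\ms

\ni {\bf The size $n=2m_i$.}
We drop the index $i$ from $k_i,m_i,\beta_i$, and note that $x_{i-1}^{-m}\leq8^{-k}\beta$. A graph of size $2m$ in $\cA$ belongs to $\cA^{(i)}$, and it uses at most two members of $\cB_i$.
\begin{itemize}
\item
At most $\frac32x_{i-1}^{-2m}\leq\frac324^{-k}\beta^2$ graphs use none.
\item
At most $\frac32\,\beta\,2^kx_{i-1}^{-m}\leq\frac324^{-k}\beta^2$ graphs use exactly one.
\item
Among the graphs that use two, $\beta(\beta+1)/2$ are disconnected, and at most $q(k)^2\beta(\beta+1)/2$ are connected.
\end{itemize}
Hence
\begin{equation}\label{eq:half}
\PP\big(\frag(G_n)=n/2\big)\geq\frac1{1+q(k)^2+6\cdot4^{-k}}.
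\end{equation}

\ms

\ni {\bf Choice of $\cX$.}
For $r\geq2$, let $\sigma$ be a permutation with $r^2$ cycles of length $2^r$, acting on $k=r^22^r$ points. Consider the $\sigma$-invariant graphs in which each vertex of the first cycle is adjacent to all other vertices. They are connected and have at most $r^2\leq\log_2^2k$ vertex-orbits.

Between any two of the remaining cycles there are $2^r$ orbits of pairs, and each orbit can be included or not. So we obtain at least
$$
2^{2^r\binom{r^2-1}{2}}/k!\geq2^{k(r^2/2-O(r))}
$$
unlabelled graphs, and the family is abundant. By~\eqref{eq:half} we have $\EE[\frag(G_n)]\geq n/(3\log_2^4n)$ for $n=2m_i$ and $i$ large. This is the first item of Theorem~\ref{theo:counter}.

For the second item, let $\cX$ be the family of connected vertex-transitive graphs. A graph or its complement is connected, so $\cX$ is abundant unless the number of vertex-transitive graphs is $2^{O(k)}$. Here $q(k)=1$, and~\eqref{eq:half} shows that $G_{2m_i}$ is connected with probability at most $1/2+o(1)$.

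\begin{thebibliography}{99}

\bibitem{AFS}
O.~Amini, F.~V. Fomin, and S.~Saurabh.
Counting subgraphs via homomorphisms.
\emph{SIAM J. Discrete Math.}, 26:695--717, 2012.

\bibitem{Bell}
J.~P. Bell.
When structures are almost surely connected.
\emph{Electron. J. Combin.}, 7:R36, 2000.

\bibitem{CP}
G.~Chapuy and G.~Perarnau.
Connectivity in bridge-addable graph classes: the McDiarmid--Steger--Welsh conjecture.
\emph{J. Combin. Theory Ser. B}, 136:44--71, 2019.

\bibitem{CH}
G.~Cherlin and E.~Hrushovski.
\emph{Finite Structures with Few Types}.
Annals of Mathematics Studies 152, Princeton University Press, 2003.

\bibitem{DFKKR}
M.~Drmota, \'E.~Fusy, M.~Kang, V.~Kraus, and J.~Ru\'e.
Asymptotic study of subcritical graph classes.
\emph{SIAM J. Discrete Math.}, 25:1615--1651, 2011.

\bibitem{Fusy}
\'E.~Fusy.
On symmetries in phylogenetic trees.
arXiv:1602.07432, 2016.

\bibitem{McD}
C.~McDiarmid.
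Connectivity for an unlabelled bridge-addable graph class.
arXiv:2001.05256, 2020.

\bibitem{MSW}
C.~McDiarmid, A.~Steger, and D.~J.~A. Welsh.
Random planar graphs.
\emph{J. Combin. Theory Ser. B}, 93:187--205, 2005.

\bibitem{MP}
B.~D. McKay and C.~E. Praeger.
Vertex-transitive graphs which are not Cayley graphs, I.
\emph{J. Austral. Math. Soc. Ser. A}, 56:53--63, 1994.

\bibitem{Otter}
R.~Otter.
The number of trees.
\emph{Ann. of Math.}, 49:583--599, 1948.

\bibitem{PS}
E.~M. Palmer and A.~J. Schwenk.
On the number of trees in a random forest.
\emph{J. Combin. Theory Ser. B}, 27:109--121, 1979.

\bibitem{Remy}
J.-L. R\'emy.
Un proc\'ed\'e it\'eratif de d\'enombrement d'arbres binaires et son application \`a leur g\'en\'eration al\'eatoire.
\emph{RAIRO Inform. Th\'eor.}, 19:179--195, 1985.

\end{thebibliography}

\end{document}
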